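\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,bbm,tabularx,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Open Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GU}{\mathscr{G}(\mathcal{U})}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ps}{{\textstyle\int}}
\newcommand{\Dec}[1]{\textnormal{\textsc{#1}}}
\newcommand{\cc}[1]{\textnormal{\textsf{#1}}}
\newcommand{\problem}[2]{\par\smallskip
  \begin{tabularx}{0.92\textwidth}{lX}
  \textnormal{\textbf{Input:}}&#1\\
  \textnormal{\textbf{Question:}}&#2
  \end{tabularx}\par\smallskip}

\title{Complete Bi-Reversible Automata: On the Intractability of Problems Related to Order and Finiteness}
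\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.}
We prove unconditional lower bounds for the order problem of groups generated by complete, invertible and bi-reversible automata. We give an explicit automaton of this kind, with four states, for which it is \cc{coNEXPTIME}-hard to decide whether a given product of states has finite order. Hence, the order problem of its group cannot be solved in polynomial time, and infinite order does not have certificates that can be checked in polynomial time. The same lower bound holds for recognizing the elements that span an anti-torus in a fixed lattice in a product of two trees.

The proof rests on a way of computing with permutations of the alphabet and prefix sums that never erases information. It also shows that the group has a \cc{coNP}-hard word problem and contains every finite $2$-group. Finally, if the automaton is part of the input, the order problem is \cc{coNP}-hard already for a single state.
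\end{abstract}

\section{Introduction}

A finite automaton can generate a very complicated group, and several basic questions about these groups have no algorithmic answer. Gillibert proved that finiteness is undecidable for automaton semigroups \cite{Gil14}. The \emph{order problem}, which is the finiteness problem for cyclic subgroups, was shown to be undecidable in suitable automaton groups by Gillibert \cite{Gil18} and by Bartholdi and Mitrofanov \cite{BM}. The word problem is always decidable, but W\"achter and Wei\ss{} showed that it can be \cc{PSPACE}-complete \cite{WW}. The automata in these constructions are allowed to forget: different states may be merged on reading the same letter.

Bi-reversible automata cannot forget, and they are of interest for independent reasons. The complete ones encode lattices in products of two trees \cite{GM,BK} and generate free groups, Kazhdan groups \cite{GM} and lamplighter groups \cite{SS}. D'Angeli, Rodaro and W\"achter \cite{DRW} proved that the finiteness problem for semigroups stays undecidable for invertible, bi-reversible automata. However, their automata are partial. The missing transitions are what rejects an incorrect computation, and they ask whether the construction can be made complete. For complete bi-reversible automata, the literature offers algorithms for small cases \cite{Kli} and sufficient conditions for finiteness \cite{AKLMP} or for infinite order. The latter come from orbit automata in the work of Klimann, Picantin and Savchuk \cite{KPS} and from finite quotients in the recent work of Caprace and Vast \cite{CV}. Elements of infinite order matter here since a single one forces a free subsemigroup \cite{FM} and since every infinite group in the class is conjectured to contain one \cite{GK}. Many of the familiar examples are linear, and a finitely generated linear group has its order problem in polynomial time. To our knowledge, no super-polynomial lower bound was known for the order problem of any group generated by a complete bi-reversible automaton.

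In this paper, we show that completeness and bi-reversibility together do not make the order problem tractable. In the first part, we introduce an automaton $\mathcal{U}$ with four states, which can only permute letters and add the prefix sums of one track of its input to another track. In Lemma~\ref{lem:calculus}, we show that short products of its states evaluate arbitrary expressions of logarithmic depth in sums, products and prefix sums. This extends the technique of Barrington \cite{Bar} and of Ben-Or and Cleve \cite{BC}, which has been used for non-reversible automata in \cite{BFLW,WW,KW}. We then build registers that are loaded and unloaded in nested order, in the spirit of Bennett's reversible computation \cite{Ben}. They give binary counters that work correctly on \emph{every} input word, so that nothing ever has to be rejected. As a first consequence, $\GU$ contains all finite $2$-groups (Proposition~\ref{prop:subgroups}) and has a \cc{coNP}-hard word problem (Proposition~\ref{prop:word}).

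In the second part, we prove our main result, Theorem~\ref{thm:main}: the order problem of $\GU$ is \cc{coNEXPTIME}-hard. An element of polynomial length has only polynomially many bits of memory, but a single one of these bits, followed along an orbit of exponential length, can hold an exponentially long witness. The powers of the element check this witness by a succinctly described product of matrices, as in the bottleneck computations of Cai and Furst \cite{CF}, and a successful check produces an infinite orbit. We derive unconditional time bounds in Corollary~\ref{cor:time}, a version for lattices in Corollary~\ref{cor:lattice} and a version for single states in Theorem~\ref{thm:state}. All of these are lower bounds. We do not settle whether the order problem for this class is decidable, and our results concern cyclic subgroups, not the finiteness of the group generated by all states.

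\section{Preliminaries}

\paragraph{Automata and Their Groups.}
For a finite alphabet $\Sigma$, we write $\Sigma^*$ for the finite words and $\Sigma^\omega$ for the infinite words $\xi=\xi(0)\xi(1)\dots$ over $\Sigma$. An \emph{automaton} $\mathcal{T}=(Q,\Sigma,\delta)$ has a finite state set $Q$ and a set $\delta$ of transitions $q\xrightarrow{a/b}p$ with $q,p\in Q$, input $a\in\Sigma$ and output $b\in\Sigma$. Following \cite{DRW}, we call it a \emph{$G$-automaton} if every pair $(q,a)$ and every pair $(q,b)$ belongs to exactly one transition. In particular, $G$-automata are complete. A $G$-automaton is \emph{reversible} if the same holds for every pair $(p,a)$, and \emph{bi-reversible} if it also holds for every pair $(p,b)$.

Every state of a $G$-automaton permutes $\Sigma^*$ and $\Sigma^\omega$ by sending an input word to the corresponding output word. These permutations generate the group $\mathscr{G}(\mathcal{T})$. We write $g\circ\xi$ for the action, so that the right factor of a product acts first, and $\one$ for the neutral element. The \emph{section} of $g$ at $u\in\Sigma^*$ is the element $g\cdot u$ with $g\circ u\xi=(g\circ u)((g\cdot u)\circ\xi)$. The sections of $g$ are the states of its \emph{minimal automaton}.

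For a fixed $G$-automaton $\mathcal{T}$, the \emph{order problem} \Dec{Order}$(\mathcal{T})$ is the following.
\problem{a word $\bm{q}$ over the states of $\mathcal{T}$ and their inverses}{does $\bm{q}$ have finite order in $\mathscr{G}(\mathcal{T})$?}
\noindent The \emph{word problem} asks instead whether $\bm{q}=\one$ in $\mathscr{G}(\mathcal{T})$.

\paragraph{Formulas and Complexity.}
We identify truth values with the elements of the field $\F$ and write $[P]\in\F$ for the truth value of a statement $P$. A \emph{formula} is a term built from variables, $0$, $1$ and the binary operations $+$ and $\cdot$. Hardness always refers to polynomial-time many-one reductions; see \cite{AB} for the complexity classes and the hierarchy theorems. We use two classical results.

\begin{lemma}[Spira \cite{Spi}, Brent \cite{Bre}]\label{lem:balance}
A formula of size $n$ can be transformed in polynomial time into an equivalent formula of depth $O(\log n)$.
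\end{lemma}

For the second one, consider a formula $B$ whose variables are listed as
\[
  w=(z,u_1,u_2,u_3,\epsilon_1,\epsilon_2,\epsilon_3),
\]
where $z$ is a tuple of variables, $u_1,u_2,u_3$ are tuples of the same length $s$ and the $\epsilon_i$ are single variables. An \emph{oracle} is a map $\varphi:\F^s\to\F$. It \emph{satisfies} $B$ if
\[
  B(z,u_1,u_2,u_3,\varphi(u_1),\varphi(u_2),\varphi(u_3))=1\qquad\text{for all }z,u_1,u_2,u_3.
\]

\begin{thm}[Babai, Fortnow and Lund {\cite[Section~4]{BFL}}]\label{thm:BFL}
The problem \Dec{Oracle-3-Sat}
\problem{a formula $B$ with a list of its variables as above}{is there an oracle that satisfies $B$?}
\noindent is \cc{NEXPTIME}-complete.
\end{thm}

\section{Prefix Sums, Counters and Finite Subgroups}

\paragraph{The Automaton.}
From now on, let $\Sigma=\F^6$ with standard basis $e_1,\dots,e_6$. We identify $\xi\in\Sigma^\omega$ with the tuple of its six \emph{tracks} $\xi_1,\dots,\xi_6\in\F^\omega$. Sequences in $\F^\omega$ are added and multiplied pointwise, and the \emph{prefix sum} of a sequence $x$ is given by
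\[
  (\ps x)(t)=x(0)+\dots+x(t-1).
\]
Notice that $x(t)$ itself is not included.

Fix two permutations $\pi_1,\pi_2$ that generate the symmetric group of $\Sigma$. The automaton $\mathcal{U}$ has the state set $Q=\{p_0,p_1,q_1,q_2\}$ and the transitions
\[
  p_c\xrightarrow{\;a\,/\,a+ce_2\;}p_{c+a_1}\quad(c\in\F),\qquad
  q_i\xrightarrow{\;a\,/\,\pi_i(a)\;}q_i\quad(i=1,2)
\]
for all $a=(a_1,\dots,a_6)\in\Sigma$. It is a $G$-automaton. It is bi-reversible because, in a transition of the first kind, $a_1$ can be read off the input as well as off the output, so that $c$ can be recovered from the target state.

The state $p_0$ adds $\ps\xi_1$ to the track $\xi_2$, and $p_1$ adds $1+\ps\xi_1$. All four states have finite order. Therefore, every element of $\GU$ is represented by a word in $Q^*$.

\paragraph{Expressions.}
An \emph{expression} is a term built from the track variables $\xi_1,\dots,\xi_6$ and the constant sequences $0$ and $1$ using $+$, $\cdot$ and $\ps$. Its \emph{depth} is the height of its syntax tree. It assigns a sequence in $\F^\omega$ to every $\xi\in\Sigma^\omega$. If $\xi_i$ does not occur in the expression $F$, we let
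\[
  E_i[F]:\quad \xi_i\mapsto\xi_i+F
\]
be the permutation of $\Sigma^\omega$ that adds the value of $F$ to the $i^{\text{th}}$ track and keeps the other tracks. For example, $p_0$ acts as $E_2[\ps\xi_1]$.

The point of the next lemma is that the two auxiliary tracks in its proof may have arbitrary contents.

\begin{lemma}\label{lem:calculus}
There is a constant $C$ with the following property. Let $F$ be an expression of depth at most $h$ in which at most three track variables occur, and let $\xi_i$ not be among them. Then $E_i[F]$ is represented by a word in $Q^*$ of length at most $C\cdot 8^h$, which can be computed in time $2^{O(h)}$.
\end{lemma}
\begin{proof}
Every permutation of $\Sigma$, applied letter by letter, is a product of $q_1$ and $q_2$. Every map $E_i[\ps\xi_k]$ with $i\neq k$ is conjugate to $p_0$ by a permutation of the tracks. Let $C$ bound the lengths of these finitely many elements.

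Choose distinct indices $i,k,l$ such that none of $\xi_i,\xi_k,\xi_l$ occurs in $F$. We use induction on $h$. If $F$ is a constant or a variable, then $E_i[F]$ acts letter by letter. For the three operations, we have
\begin{align*}
  E_i[F_1+F_2]&=E_i[F_1]\,E_i[F_2],\\
  E_i[\ps F_1]&=\bigl(E_k[F_1]\,E_i[\ps\xi_k]\bigr)^2,\\
  E_i[F_1F_2]&=\bigl(E_l[F_2]\,\chi\,E_k[F_1]\,\chi\bigr)^2,
\end{align*}
where $\chi=E_i[\xi_k\xi_l]$ acts letter by letter. Indeed, no factor changes the values of $F_1$ and $F_2$, and the tracks $k$ and $l$ are restored at the end. In the second line, track $i$ receives $\ps\xi_k+\ps(\xi_k+F_1)=\ps F_1$. In the third line, it receives
\[
  \xi_k\xi_l+(\xi_k+F_1)\xi_l+(\xi_k+F_1)(\xi_l+F_2)+\xi_k(\xi_l+F_2)=F_1F_2.
\]
In each case, the length is at most $4C\cdot8^{h-1}+4C\leq C\cdot8^h$, and the recursion computes the word.
\end{proof}

\paragraph{Rounds and Registers.}
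Let $m\geq1$ and let $\mu$ be the least power of two with $\mu>2m$. For $0\leq k<\mu$, we call the position $j\mu+k$ the \emph{slot} $k$ of \emph{round} $j$.

Slots can be recognized by expressions without track variables. Define $\gamma_0=1$, $\beta_i=\ps\gamma_i$ and $\gamma_{i+1}=\gamma_i\beta_i$. By induction, $\gamma_i(t)=[t\equiv-1\bmod 2^i]$ and $\beta_i(t)=\lfloor t/2^i\rfloor\bmod2$, which is the $i^{\text{th}}$ binary digit of $t$. The depth of $\beta_i$ is at most $2i+1$. Thus, if $k_i$ is the $i^{\text{th}}$ binary digit of $k$, the expression
\[
  \theta_k=\prod_{i<\log_2\mu}(1+k_i+\beta_i)
\]
has depth $O(\log\mu)$ and satisfies $\theta_k(t)=[t\equiv k\bmod\mu]$.

For $0\leq k<m$, we reserve the slots $k$ and $2m-k$ of track $4$ for the \emph{register}
\[
  R_k=\ps(\eta_k\xi_4),\qquad\text{where }\eta_k=\theta_k+\theta_{2m-k}.
\]
These pairs of slots are nested around the \emph{center} $t_j=j\mu+m$ of round $j$. We let
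\[
  r_{j,k}=R_k(t_j)\qquad\text{and}\qquad r_j=(r_{j,0},\dots,r_{j,m-1})
\]
and call $r_j$ the \emph{counter} of round $j$. We identify $\F^m$ with $\Z/2^m\Z$, with the least significant bit first. Since $R_l$ only changes at its own two slots, the nesting gives
\begin{equation}\label{eq:nested}
  R_l(j\mu+k)=R_l(j\mu+2m-k)=r_{j,l}\qquad\text{for }l<k<m.
\end{equation}

The \emph{background} of $\xi$ consists of the values $R_k(j\mu)$ for all $j$ and $k$ together with all entries of $\xi$ other than those in the reserved slots of track $4$. The word $\xi$ is determined by its counters and its background, because
\begin{equation}\label{eq:recover}
  \xi_4(j\mu+k)=R_k(j\mu)+r_{j,k},\qquad
  \xi_4(j\mu+2m-k)=r_{j,k}+R_k((j+1)\mu).
\end{equation}
Every sequence of counters occurs: it suffices to write $r_{j,k}$ into both slots $k$ and $2m-k$ of round $j$.

\begin{lemma}\label{lem:triangular}
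Let $k<m$ and let $f$ be a formula in $k$ variables. There is an element $\lambda_{k,f}\in\GU$ that preserves the background of every word and, in every round $j$, replaces the bit $r_{j,k}$ by
\[
  r_{j,k}+f(r_{j,0},\dots,r_{j,k-1})
\]
while keeping the other bits of $r_j$. A word for $\lambda_{k,f}$ can be computed in time polynomial in $m$ and the size of $f$.
\end{lemma}
\begin{proof}
Let $F=\eta_k\,f(R_0,\dots,R_{k-1})$ and let $\lambda_{k,f}$ be the map that adds $F$ to track $4$. By \eqref{eq:nested}, it adds the same bit $f(r_{j,0},\dots,r_{j,k-1})$ at the slots $k$ and $2m-k$ of round $j$, and it changes nothing else. The first addition changes $r_{j,k}$ as required. The second one cancels its effect on $R_k$ before the round ends. The other registers do not read these slots.

Lemma~\ref{lem:calculus} does not apply directly, since $\xi_4$ occurs in $F$. However, the element
\[
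  W=E_4[\eta_k\xi_1]\,E_1[\eta_k\xi_4]\,E_4[\eta_k\xi_1]
\]
exchanges the tracks $1$ and $4$ at the slots $k$ and $2m-k$, which does not affect the value of $F$. As $F$ vanishes outside these slots, we obtain $\lambda_{k,f}=W\,E_1[F]\,W$. After balancing $f$ by Lemma~\ref{lem:balance}, all expressions involved have logarithmic depth, and Lemma~\ref{lem:calculus} finishes the proof.
\end{proof}

In particular, we can count. Let $c_k$ be the product of $k$ variables, with $c_0=1$, and put
\begin{equation}\label{eq:increment}
  \iota=\lambda_{0,c_0}\,\lambda_{1,c_1}\cdots\lambda_{m-1,c_{m-1}}.
\end{equation}
The most significant bit is treated first, so each bit is flipped if and only if all lower bits were originally $1$. Hence, $\iota$ replaces every counter $r_j$ by $r_j+1\in\Z/2^m\Z$ and preserves the background.

\paragraph{Finite Subgroups and the Word Problem.}
This is already enough to separate $\GU$ from the linear examples.

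\begin{prop}\label{prop:subgroups}
The group $\GU$ contains every finite $2$-group and, for every $m$, an element of order $2^m$ whose length is polynomial in $m$. In particular, it is neither virtually torsion-free nor linear over any field.
\end{prop}
\begin{proof}
The element $\iota$ has order $2^m$. The elements $\lambda_{k,f}$ preserve the background and apply the same permutation of $\F^m$ to all counters. By \eqref{eq:recover}, they generate a copy of the group of all permutations of $\F^m$ that add to each bit a function of the lower bits. This group has order $2^{2^m-1}$, so it is a Sylow $2$-subgroup of the symmetric group of degree $2^m$ and contains every group of order $2^m$.

Torsion elements have bounded order in a virtually torsion-free group. The same is true in a finitely generated linear group, where their eigenvalues are roots of unity of bounded degree over a finitely generated field and unipotent torsion elements have bounded order.
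\end{proof}

\begin{prop}\label{prop:word}
The word problem of $\GU$ is \cc{coNP}-hard.
\end{prop}
\begin{proof}
For a formula $f$ in $k$ variables, take $m=k+1$. Since all counter values occur, $\lambda_{k,f}=\one$ holds if and only if $f$ is unsatisfiable.
\end{proof}

\section{The Order Problem for Complete Bi-Reversible Automata}

In this section, we reduce \Dec{Oracle-3-Sat} to the complement of \Dec{Order}$(\mathcal{U})$. Fix an instance $B$ with $n$ variables in total and with tuples $u_i$ of length $s$. We set
\[
  m=2n+5+s,\qquad N=2^m,\qquad M=2^s,
\]
and we regard oracles as maps $\Z/M\Z\to\F$. For $\rho\in\Z/N\Z$, we abbreviate $\varphi(\rho\bmod M)$ by $\varphi(\rho)$.

\paragraph{Checking an Oracle by a Product of Matrices.}
For distinct $i,k\in\{1,2,3\}$ and $y\in\F$, let $\tau_{ik}(y)\in SL_3(\F)$ be the matrix that adds $y$ times the $k^{\text{th}}$ coordinate of a vector to its $i^{\text{th}}$ coordinate. If $l$ is the remaining index, then
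\begin{equation}\label{eq:steinberg}
  \tau_{ik}(y+y')=\tau_{ik}(y)\tau_{ik}(y'),\qquad
  \tau_{ik}(yy')=\tau_{il}(y)\tau_{lk}(y')\tau_{il}(y)\tau_{lk}(y').
\end{equation}
We need a version of the Ben-Or--Cleve simulation that reads the oracle in cyclic order.

\begin{lemma}\label{lem:program}
From $B$, one can compute in polynomial time six formulas $f_{ik}(\rho,x)$ in the $m$ bits of $\rho$ and one further bit $x$ with the following properties. For each $(\rho,x)$, at most one of them is non-zero. Moreover, with $A(\rho,x)=\prod_{i\neq k}\tau_{ik}(f_{ik}(\rho,x))$, the product
\[
  P(\varphi)=A(N-1,\varphi(N-1))\cdots A(1,\varphi(1))\,A(0,\varphi(0))
\]
equals $\tau_{12}([\varphi\text{ satisfies }B])$ for every oracle $\varphi$.
\end{lemma}
\begin{proof}
For $w=(z,u_1,u_2,u_3,\epsilon_1,\epsilon_2,\epsilon_3)\in\F^n$, let
\[
  \ell_0=1+B(w),\qquad \ell_\nu=1+\epsilon_\nu+\varphi(u_\nu)\quad(\nu=1,2,3),\qquad
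  y_w=1+\ell_0\ell_1\ell_2\ell_3.
\]
We have $y_w=0$ if and only if $B(w)=0$ and $\epsilon_\nu=\varphi(u_\nu)$ for all three $\nu$. Thus, $\prod_w y_w=[\varphi\text{ satisfies }B]$. We expand $\tau_{12}(\prod_wy_w)$ in three steps.

First, we split the product according to the first bit of $w$, apply \eqref{eq:steinberg} and continue in the same way with the other bits. This yields $4^n$ factors, indexed in lexicographic order by $d\in\{0,1,2,3\}^n$. The factor with index $d$ is $\tau_{e(w)}(y_w)$, where $w$ is $d$ reduced modulo $2$ in every component. The pair $e(w)$ is obtained from $(1,2)$ by reading $w$ and replacing $(i,k)$ by $(i,l)$ for a bit $0$ and by $(l,k)$ for a bit $1$.

Second, we write $\tau_{e(w)}(y_w)=\tau_{e(w)}(1)\,\tau_{e(w)}((\ell_0\ell_1)(\ell_2\ell_3))$. Two levels of \eqref{eq:steinberg} turn this into $17$ factors, which we pad with identity matrices to $32$. The factor with number $c<32$ has the form $\tau_{e'}(\ell)$ with $\ell\in\{0,1,\ell_0,\dots,\ell_3\}$. Here, the pair $e'$ and the choice of $\ell$ depend only on $e(w)$ and $c$.

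Third, we replace each of these factors by $M$ factors indexed by $u=0,\dots,M-1$:
\begin{align*}
  \tau_{e'}(\ell_\nu)&=\prod_u\tau_{e'}\bigl([u=u_\nu]\,(1+\epsilon_\nu+\varphi(u))\bigr)&&\text{for }\nu=1,2,3,\\
  \tau_{e'}(\ell)&=\prod_u\tau_{e'}\bigl([u=0]\,\ell\bigr)&&\text{for }\ell\in\{0,1,\ell_0\}.
\end{align*}

We now have $4^n\cdot32\cdot M=N$ factors. The binary digits of the number $\rho$ of a factor are those of $d$, $c$ and $u$, where $u=\rho\bmod M$. This factor depends on $\varphi$ only through the bit $x=\varphi(\rho)$, which defines $A(\rho,x)$ and the functions $f_{ik}$. All factors and their product are their own inverses. So, reversing the order of the factors does not change the product, and $P(\varphi)$ is as claimed.

It remains to find the formulas. Each $f_{ik}$ is a fixed Boolean combination of $B(w)$, the bits $x$ and $\epsilon_\nu$, the five bits of $c$, the tests $[u=0]$ and $[u=u_\nu]$, and the six tests $[e(w)=e]$. Only the last ones need an argument. A block of bits takes a pair $e$ to a pair $e''$ if and only if, for one of the six pairs $e'$, its first half takes $e$ to $e'$ and its second half takes $e'$ to $e''$. This recursion produces formulas of size $O(12^{\lceil\log_2n\rceil})$, which is polynomial.
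\end{proof}

\paragraph{Storing an Oracle in an Orbit.}
We use the registers from the previous section for the above value of $m$, together with one more bit of memory:
\[
  X=\ps\Bigl(\theta_m\,\xi_5\prod_{l<s}(1+R_l)\Bigr).
\]
To every word $\xi$ and every round $j$, we associate the oracle
\begin{equation}\label{eq:oracle}
  \varphi_j(u)=\sum_{j'<j}\xi_5(t_{j'})\,[\,u\equiv r_j-r_{j'}\bmod M\,].
\end{equation}
It depends only on track $5$ and on differences of counters. Therefore, it does not change when we apply $\iota$ to $\xi$. On the other hand, we have
\begin{equation}\label{eq:read}
  X(t_j)=\sum_{j'<j}\xi_5(t_{j'})\,[\,r_{j'}\equiv0\bmod M\,]=\varphi_j(r_j).
\end{equation}
So, as $\xi$ runs through its orbit under $\iota$, the bit $X(t_j)$ runs cyclically through the table of $\varphi_j$.

\paragraph{The Reduction.}
Let $v_j=(\xi_1(t_j),\xi_2(t_j),\xi_3(t_j))\in\F^3$, read as a column, be the \emph{vector} of round $j$. With $\zeta=\theta_m\prod_{l<m}(1+R_l)$, we define
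\begin{align*}
  \kappa&=E_2\bigl[\zeta\cdot\ps(\zeta\xi_1)\bigr],\\
  \alpha&=\prod_{i\neq k}E_i\bigl[\theta_m\,f_{ik}(R_0,\dots,R_{m-1},X)\,\xi_k\bigr],\\
  g_B&=\iota\,\alpha\,\kappa,
\end{align*}
where $i$ and $k$ range over $\{1,2,3\}$. Each of these expressions contains at most three track variables and, after balancing the formulas and products, has logarithmic depth. By Lemmas~\ref{lem:calculus} and~\ref{lem:triangular}, a word in $Q^*$ for $g_B$ can be computed from $B$ in polynomial time.

The elements $\kappa$ and $\alpha$ change only the vectors. The element $\kappa$ acts on the rounds whose counter is $0$: to the second coordinate of the vector of such a round, it adds the first coordinates of the vectors of all earlier such rounds. By \eqref{eq:read}, the element $\alpha$ replaces each $v_j$ by $A(r_j,\varphi_j(r_j))\,v_j$.

\begin{prop}\label{prop:reduction}
\leavevmode
\begin{enumerate}[label=(\roman*)]
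\item If no oracle satisfies $B$, then $g_B^{2N}=\one$.
\item If some oracle satisfies $B$, then there is a word $w\in\Sigma^*$ such that $w0^\omega$ has an infinite orbit under $g_B$, where $0$ is the zero vector of $\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi\in\Sigma^\omega$ be arbitrary. An application of $g_B$ increases all counters by one. It preserves the oracles $\varphi_j$ and all of the background except for the vectors. By \eqref{eq:recover}, the words $\xi$ and $g_B^N\circ\xi$ can differ only in their vectors.

Fix $\rho\in\Z/N\Z$ and let $J$ be the set of rounds whose counter in $\xi$ is $\rho$. In $g_B^h\circ\xi$, these are exactly the rounds with counter $\rho+h$. In particular, $\kappa$ never couples a round in $J$ to a round outside of $J$. On the space $(\F^3)^J$, consider the linear maps
\[
  K:(v_j)_{j\in J}\mapsto\Bigl(v_j+\Bigl(0,\sum_{j'\in J,\,j'<j}v_{j',1},\,0\Bigr)\Bigr)_{j\in J}
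  \quad\text{and}\quad
  D_\sigma=\bigoplus_{j\in J}A(\sigma,\varphi_j(\sigma))
\]
for $\sigma\in\Z/N\Z$. Put $L_0=D_0K$ and $L_\sigma=D_\sigma$ for $\sigma\neq0$. In passing from $g_B^h\circ\xi$ to $g_B^{h+1}\circ\xi$, the vectors of the rounds in $J$ are transformed by $L_{\rho+h}$. Hence, each application of $g_B^N$ transforms them by $L_{\rho+N-1}\cdots L_{\rho+1}L_\rho$. This is a cyclic rotation of, and thus conjugate to, the product
\begin{equation}\label{eq:period}
  L_{N-1}\cdots L_1L_0=\Bigl(\bigoplus_{j\in J}P(\varphi_j)\Bigr)K.
\end{equation}

(i) By Lemma~\ref{lem:program}, all $P(\varphi_j)$ are trivial. So the map \eqref{eq:period} is $K$, whose square is the identity. Since $\rho$ and $\xi$ were arbitrary, we obtain $g_B^{2N}=\one$.

(ii) Let $\varphi$ satisfy $B$. For $0\leq j<M$, we give round $j$ the counter $r_j=-j$ by writing each of its bits into both reserved slots, and we set $\xi_5(t_j)=\varphi(j)$. Furthermore, we set $v_M=(1,0,0)$. All other entries of $\xi$ are zero. Then $\xi$ has the form $w0^\omega$. For all $j\geq M$, we have $r_j=0$ and, by \eqref{eq:oracle}, $\varphi_j=\varphi$.

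We apply \eqref{eq:period} with $\rho=0$. The vectors of the rounds $j<M$ remain zero. We collect the first two coordinates of the remaining ones in the power series $V_i=\sum_{j\geq M}v_{j,i}T^{j-M}\in\F[[T]]$. The map $K$ adds $\vartheta V_1$ to $V_2$, where $\vartheta=T/(1+T)$. Afterwards, $P(\varphi)=\tau_{12}(1)$ adds $V_2$ to $V_1$. Therefore, $g_B^N$ acts on $(V_1,V_2)$ by the matrix
\[
  H=\begin{pmatrix}1+\vartheta&1\\ \vartheta&1\end{pmatrix},
\]
which has determinant $1$ and trace $\vartheta$. If one of its eigenvalues were a root of unity, then both would be, and $\vartheta$ would be algebraic over $\F$, which it is not. Thus, no positive power of $H$ fixes the non-zero vector $(V_1,V_2)=(1,0)$, and the orbit of $\xi$ is infinite.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
There is a complete bi-reversible $G$-automaton with four states whose group has a \cc{coNEXPTIME}-hard order problem. This remains true if the input is restricted to words without inverses.
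\end{thm}
\begin{proof}
Take $\mathcal{U}$. The map $B\mapsto g_B$ is computable in polynomial time and, by Proposition~\ref{prop:reduction}, the element $g_B$ has finite order if and only if no oracle satisfies $B$. The claim follows from Theorem~\ref{thm:BFL}.
\end{proof}

The resulting lower bounds do not depend on any unproven separation of complexity classes.

\begin{cor}\label{cor:time}
There is an $\varepsilon>0$ such that no deterministic algorithm solves \Dec{Order}$(\mathcal{U})$ in time $O(2^{L^\varepsilon})$ on inputs of length $L$. Moreover, the set of words of infinite order in $\GU$ is not in \cc{NP}.
\end{cor}
\begin{proof}
By the time hierarchy theorem, \cc{NEXPTIME} contains a language that cannot be decided in deterministic time $O(2^L)$. It reduces to the complement of \Dec{Order}$(\mathcal{U})$ in time $O(L^c)$ for some $c$, and we may take $\varepsilon=1/(2c)$. The second claim follows from $\cc{NP}\neq\cc{NEXPTIME}$, which is a consequence of the non-deterministic time hierarchy theorem.
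\end{proof}

In particular, no criterion whose witnesses have polynomial size and can be checked in polynomial time detects all elements of infinite order, even in this single group.

\paragraph{Lattices in Products of Trees.}
By Glasner and Mozes \cite{GM} (see also \cite{BK}), a bi-reversible $G$-automaton $(Q,\Sigma,\delta)$ defines a group
\[
  \Gamma=\bigl\langle\, Q\sqcup\Sigma\bigm| qa=bp\text{ for all transitions }q\xrightarrow{a/b}p\,\bigr\rangle
\]
that acts simply transitively on the vertices of a product of two regular trees of degrees $2|Q|$ and $2|\Sigma|$. The subgroups $F_Q=\langle Q\rangle$ and $F_\Sigma=\langle\Sigma\rangle$ are free. The second tree is the Cayley graph of $F_\Sigma$, and $F_Q$ is the stabilizer of its base vertex and acts on $\Sigma^*\subseteq F_\Sigma$ as the automaton does. We say that $\gamma\in F_Q$ and $h\in F_\Sigma$ \emph{span an anti-torus} if $\gamma^k$ and $h^l$ do not commute for any $k,l\geq1$. Anti-tori were introduced by Wise \cite{Wis} as witnesses for the irreducibility of such lattices.

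\begin{cor}\label{cor:lattice}
For the lattice $\Gamma$ defined by $\mathcal{U}$, the problem
\problem{an element $\gamma\in F_Q$}{does $\gamma$ span an anti-torus with some $h\in F_\Sigma$?}
\noindent is \cc{NEXPTIME}-hard.
\end{cor}
\begin{proof}
Let $\gamma\in Q^*$ be the word for $g_B$. Suppose that $\gamma^k$ acts trivially on $\Sigma^*$ for some $k\geq1$. Then the conjugates $u^{-1}\gamma^ku$ with $u\in\Sigma^*$ are words in $Q^*$ of one fixed length. They form a finite set, which every letter permutes by conjugation. Hence, every $h\in F_\Sigma$ has a positive power that commutes with $\gamma^k$ (compare \cite[Proposition~2.1]{CV}).

Otherwise, Proposition~\ref{prop:reduction} provides a word $w0^\omega$ with an infinite orbit, and we take $h=w\,0\,w^{-1}$. If $\gamma^k$ commuted with $h^l$, it would fix the vertices $h^{li}$ of the second tree for all $i\geq0$. It would then also fix their limit $w0^\omega$, which is impossible.
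\end{proof}

\paragraph{The Order of a Single State.}
A word over $Q$ is a succinct description of an automaton that may have exponentially many states. The problem remains hard if this automaton is written down explicitly.

\begin{thm}\label{thm:state}
The problem
\problem{a complete bi-reversible $G$-automaton $\mathcal{T}$ and a state $q$ of $\mathcal{T}$}{does $q$ have finite order in $\mathscr{G}(\mathcal{T})$?}
\noindent is \cc{coNP}-hard.
\end{thm}
\begin{proof}
Given an instance of \Dec{3-Sat}, number its variables by elements of $\F^s$ with $s\geq1$ minimal. Let $z$ be empty and let $B(u_1,u_2,u_3,\epsilon_1,\epsilon_2,\epsilon_3)$ be $0$ if and only if some clause has the variables $u_1,u_2,u_3$ and is falsified by the values $\epsilon_1,\epsilon_2,\epsilon_3$. The oracles that satisfy $B$ are the satisfying assignments. So $g_B$ has finite order if and only if the instance is unsatisfiable. Here, we have $m=7s+11$, so that $N=2^m$ is polynomial in the size of the instance.

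In \eqref{eq:increment}, every factor sees the original values of the lower registers. Thus, $\iota$ adds $\sum_{k<m}\eta_kR_0\cdots R_{k-1}$ to track $4$. Consequently, the letter of $g_B\circ\xi$ at position $t$ is determined by $\xi(t)$ and by
\[
  t\bmod\mu,\qquad R_0(t),\dots,R_{m-1}(t),\qquad X(t),\qquad \bigl(\ps(\zeta\xi_1)\bigr)(t),
\]
and so are the values of these quantities at $t+1$. This gives a transducer for $g_B$ with $4\mu N$ states. From it, we compute the minimal automaton $\mathcal{T}$ of $g_B$ in polynomial time.

It remains to see that $\mathcal{T}$ is bi-reversible. Let $\bm{q}\in Q^L$ represent $g_B$. As $\mathcal{U}$ is reversible, reading a letter permutes the set $Q^L$ of state sequences. Hence, it also permutes the subset of those reachable from $\bm{q}$. These sequences represent exactly the sections of $g_B$. So every letter induces a surjective, and therefore bijective, map on the states of $\mathcal{T}$, and $\mathcal{T}$ is reversible. The same argument applies to $g_B^{-1}$, whose minimal automaton arises from $\mathcal{T}$ by exchanging input and output.
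\end{proof}

Our construction does not yield undecidability. Each bit of the counter needs a register of its own, so the finite orders we obtain are at most exponential in the length of the word. Since the word problem is decidable, the order problem is decidable exactly if these orders obey some computable bound. This leaves us with the following question.

\begin{prob}
Let $\mathcal{T}$ be a complete bi-reversible $G$-automaton. Is the order of a torsion element of length $L$ in $\mathscr{G}(\mathcal{T})$ bounded by a computable function of $L$? Is it bounded by $2^{O(L)}$? In particular, is \Dec{Order}$(\mathcal{U})$ complete for \cc{coNEXPTIME}?
\end{prob}

\end{document}
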